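\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\msL}{\mathscr{L}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\sub}{\subseteq}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\overline{\mathrm{co}}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
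\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\BPT}[1]{\medskip\noindent\textbf{Proof of Theorem \ref{#1}.} }
\newcommand{\BPC}[1]{\medskip\noindent\textbf{Proof of Claim \ref{#1}.} }

\begin{document}

\title[Exact Maximum Principles for Nonconvex Functionals]{Exact Maximum Principles for Vectorial Minimizers of Nonconvex Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a variational integral on maps $\Om\sub\R^n\to\R^N$ whose integrand depends on the point and the gradient and is invariant under $O(N)$. Suppose that the boundary values are bounded and that their convex hull has dimension at least $r=\min\{n,N\}$. We prove that every energy level, the minimum included when it exists, is attained by a map with range in this closed hull. No convexity, growth or continuity is assumed, and the bound on the dimension is necessary.

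If the invariance holds up to an error $a\in L^1$, we find the optimal energy cost of confinement to a compact convex set of dimension at least $r$. For continuous integrands it is $(1-2^{-r})\|a\|_{L^1}$ if the set has interior points, and $\|a\|_{L^1}$ otherwise. We also determine which subgroups can replace $O(N)$. These results sharpen the Maximum Principles of Katzourakis.

The proofs use retractions onto a convex set which preserve the metric induced by a given Sobolev map.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\Om\sub\R^n$ be open, $1\le q<\infty$ and $g\in[W^{1,q}(\Om)]^N$. We study the functional
\begin{equation}\label{E}
E(u,\Om)\ :=\ \int_\Om \msL\big(x,u(x),Du(x)\big)\,dx
\end{equation}
on the class $W_g:=g+[W^{1,q}_0(\Om)]^N$. For $\al\ge0$, a map $u\in W_g$ is an \emph{$\al$-minimizer} if $E(u,\Om)\le\inf_{W_g}E+\al$. We ask when minimizers, or $\al$-minimizers, can be chosen with the \emph{Convex Hull Property}
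\begin{equation}\label{CHP}
u(\Om)\ \sub\ \co\,\big(u(\p\Om)\big),
\end{equation}
which is the vectorial form of the Maximum Principle.

Under convexity or monotonicity assumptions in the gradient variable, \eqref{CHP} and related bounds are well understood. See D'Ottavio-Leonetti-Musciano \cite{DLM}, Bildhauer-Fuchs \cite{BF}, Leonetti-Siepe \cite{LS}, Diening-Kreuzer-Schwarzacher \cite{DKS}, Carozza-Esposito-Giova-Leonetti \cite{CEGL} and Behn-Diening-Nowak-Scharle \cite{BDNS}, and \v Ce\v s\'ik \cite{C} for systems of PDE. For membrane energies, Pipkin \cite{P} showed that convexity conditions themselves force monotonicity in the strain.

Without such assumptions, the strongest result we know is that of Katzourakis \cite{K}. It concerns bounded $g$ and Carath\'eodory integrands $\msL(x,P)$ of $q$-growth for which
\[
|\msL(x,OP)-\msL(x,P)|\ \le\ a(x),\qquad O\in O(N),
\]
with $a\in L^1(\Om)$. For each $\al>0$ it provides an $(\al+\|a\|_{L^1})$-minimizer with range in the $\al$-neighborhood of the convex hull of the boundary values. Three questions remain. Is the neighborhood needed? Is $\|a\|_{L^1}$ the right loss of energy? Is the whole group $O(N)$ needed?

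We answer all three. Throughout the paper,
\[
r\ :=\ \min\{n,N\}.
\]
Let $\mC$ be a compact convex set containing the boundary values, for instance their closed convex hull. If $\dim\mC\ge r$ and $\msL$ is Carath\'eodory, Theorem \ref{MP1} gives
\begin{equation}\label{main}
\inf\big\{E(u,\Om)\,:\,u\in W_g,\ u(\Om)\sub\mC\big\}\ \le\ \inf_{W_g}E\ +\ \kappa(\mC)\,\|a\|_{L^1},
\end{equation}
where
\begin{equation}\label{kappa}
\kappa(\mC)\ :=\ \begin{cases}1-2^{-r},&\dim\mC=N,\\ 1,&n\le\dim\mC<N.\end{cases}
\end{equation}
The constant is optimal for every $\Om$, $g$ and $\mC$. If $\dim\mC<r$, the two infima can be arbitrarily far apart even when $a\equiv0$ (Theorem \ref{OPT}). If $a\equiv0$ and $\dim\mC\ge r$, there is no loss at all: every competitor can be replaced by one with range in $\mC$ and the \emph{same} energy. So the result applies to true minimizers, and this part needs neither growth nor continuity of $\msL$. For the neighborhoods of \cite{K}, the loss drops from $\|a\|_{L^1}$ to $(1-2^{-r})\|a\|_{L^1}$ and $g$ may be unbounded. Integrands depending on $u$ are treated in Theorem \ref{MP2}.

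Finally, a closed subgroup of $O(N)$ can replace $O(N)$ if and only if it has the same orbits on $\R^{N\times n}$ (Theorem \ref{GRP}). In particular, frame indifference suffices when $n<N$. When $n\ge N\ge2$ it does not, even for smooth uniformly convex integrands independent of $x$.

As in \cite{K}, we compose a competitor $v$ with a map that folds the target. Our folding maps are $1$-Lipschitz retractions onto $\mC$ which preserve $Dv^\top Dv$. When $\mC$ has interior points, length-preserving maps are available from the work of Brehm \cite{Br}, Gromov \cite[\S2.4.11]{G} and Kirchheim-Spadaro-Sz\'ekelyhidi \cite{KSS}. The new issue in that case is to keep $Dv$ almost unchanged on as large a set as possible. When $\dim\mC<N$, no retraction preserves all lengths, and the folding has to be adapted to $v$. The closest result here is that of Bate-Tak\'a\v c \cite{BT}: a typical $1$-Lipschitz map is isometric on the tangent planes of a given rectifiable set. It involves no constraint on the range, and it does not see the set where $\rank Dv<n$, whose image can be $\mathcal H^n$-null.

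Several tools are borrowed. We use the Baire category method through points of continuity, as in Kirchheim \cite{Ki}, and the averaging of Kirszbraun extensions from \cite{KSS}. The field of planes in Claim \ref{C2} is modelled on the tangent bundles of measures of Bouchitt\'e-Champion-Jimenez \cite{BCJ} and Alberti-Marchese \cite{AM}. Maps which collapse the transversal directions appear in Bate \cite{Ba} and Tak\'a\v c \cite{T}, and De Philippis-Rindler \cite{DR} prove a far deeper relative of Claim \ref{C1}. We give direct proofs of what we need.

Section \ref{S2} constructs the retractions and involves no functional. Section \ref{S3} derives the Maximum Principles, and Section \ref{S4} shows that they are optimal.

\section{Construction of the Retractions.}\label{S2}

We first fix notation. For matrices, $A:B$ is the Euclidean product, $|A|$ the Euclidean norm and $\|A\|$ the operator norm. $\B_\rho(y)$ is a closed ball and $\B_\rho:=\B_\rho(0)$. For a closed convex set $\mC\sub\R^N$, we write $\ri\mC$ for its relative interior and $\mP$ for the nearest point projection onto it. A \emph{retraction} onto $\mC$ is a map $\R^N\to\mC$ equal to the identity on $\mC$.

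We use the following standard facts. If $v\in[W^{1,1}_{loc}(\Om)]^N$ and $G$ is Lipschitz, then $G\circ v$ is in $W^{1,1}_{loc}$ and $|D(G\circ v)|\le\Lip(G)|Dv|$ a.e. The chain rule holds a.e.\ on the preimage of any open set where $G$ is smooth. Two Sobolev maps have the same gradient a.e.\ on the set where they agree.

We call a closed convex set $\mC\sub\R^N$ \textbf{thick} if it has interior points, or if it contains no line and $\dim\mC\ge n$. A compact convex set is thick exactly when $\dim\mC\ge r$.

\begin{theorem}[Metric-preserving retractions]\label{RET}
Let $\mC\sub\R^N$ be thick, $v\in[W^{1,1}_{loc}(\Om)]^N$ and $\Om_0:=\{v\notin\mC\}$. There are $1$-Lipschitz retractions $F_j$ onto $\mC$ such that, with $u_j:=F_j\circ v$:

\noindent(i) $Du_j^\top Du_j=Dv^\top Dv$ a.e.\ on $\Om$, for every $j$.

\noindent(ii) $F_j\to\mP$ locally uniformly.

\noindent(iii) If $\mC$ has interior points and $0\le a\in L^1(\Om)$ is given, the $F_j$ can be chosen so that, for some measurable sets $Z_j\sub\Om_0$,
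\[
\chi_{Z_j}(Du_j-Dv)\to0\ \text{ a.e.},\qquad \liminf_{j\to\infty}\int_{Z_j}a\ \ge\ 2^{-r}\int_{\Om_0}a.
\]
\end{theorem}

\begin{example}
Let $n=N$, $v=\id$ and $\mC=(-\infty,0]^N$. Put $f_j(t):=t$ for $t\le0$ and $f_j(t):=-\dist(t,j^{-1}\Z)$ for $t>0$, and let $F_j(y):=(f_j(y_1),\dots,f_j(y_N))$. On the positive orthant, $DF_j$ takes the $2^N$ values $\diag(\pm1,\dots,\pm1)$ in equal proportions, and one of them is the identity. This is the source of the factor in (iii).
\end{example}

\BPT{RET} Suppose first that $\mC$ contains a line. Then either $\mC=\R^N$, which is trivial, or after a rotation $\mC=\mC'\times\R^k$, where $\mC'\sub\R^{N-k}$ has interior points and contains no line. It suffices to fold the first $N-k$ components of $v$ into $\mC'$ and keep the others, since $\min\{n,N-k\}\le r$.

So we assume that $\mC$ contains no line and, after a translation, that $0\in\mC$. Its linear span $Y$ has dimension at least $r$. Take $a:=0$ if no $a$ is given, and set
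\[
\omega:=a+e^{-|x|^2},\qquad \mu(K):=\int_{v^{-1}(K)}\omega\,dx,\qquad \HH:=L^2\big(\Om,\omega\,dx;\R^{N\times n}\big).
\]
Thus $\mu$ is a finite Borel measure on $\R^N$. For a Lipschitz map $G:\R^N\to\R^N$ we write
\[
[G]\ :=\ \frac{D(G\circ v)}{1+|Dv|}\ \in\ \HH,\qquad\text{so that}\quad |[G]|\le\Lip(G)\,|[\id]|\le\Lip(G).
\]
We have
\begin{equation}\label{weak}
G_j\to G\text{ locally uniformly},\ \ \sup_j\Lip(G_j)<\infty\quad\Longrightarrow\quad [G_j]\rightharpoonup[G]\text{ in }\HH.
\end{equation}
Indeed, $G_j\circ v\to G\circ v$ in $L^1_{loc}$, and this identifies every weak$^*$ cluster point of $[G_j]$ in $L^\infty$.

The first two claims express that $\mu$ has at most $n$ tangent directions.

\begin{claim}\label{C1}
Let $M$ be a finite $\R^{N\times N}$-valued measure on $\R^N$ whose row-wise divergence is a finite measure $m$. Then $\rank(dM/d\mu)\le n$ $\mu$-a.e.
\end{claim}

\BPC{C1} Let $v$ be approximately differentiable at $x$ and $c:=(1+\|Dv(x)\|)^{-1}$. For small $\rho$, $v$ maps at least half of $\B_{c\rho}(x)$ into $\B_\rho(v(x))$. Hence
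\[
\liminf_{\rho\to0}\rho^{-n}\mu(\B_\rho(y))>0\qquad\text{for $\mu$-a.e. }y.
\]
By the Besicovitch differentiation theorem, $\mu$-a.e.\ $y$ also satisfies, with $A:=\frac{dM}{d\mu}(y)$,
\begin{equation}\label{bes}
|M-A\mu|(\B_\rho(y))=o\big(\mu(\B_\rho(y))\big),\qquad |m|(\B_\rho(y))=O\big(\mu(\B_\rho(y))\big)
\end{equation}
as $\rho\to0$. Fix such a point and move it to the origin.

Let $s:=n+\frac12$ and $f(\rho):=\rho^{-s}\mu(\B_\rho)$. Then $f(\rho)\to\infty$ as $\rho\to0$, and $f$ is bounded away from $\rho=0$. Choose $\rho_j\ge1/j$ with $2f(\rho_j)\ge\sup_{\rho\ge1/j}f(\rho)$. Then $\rho_j\to0$, and the measures $\mu_j(K):=\mu(\rho_jK)/\mu(\B_{\rho_j})$ satisfy $\mu_j(\B_1)=1$ and $\mu_j(\B_R)\le2R^s$ for $R\ge1$. A subsequence converges weakly$^*$ to a measure $\nu$ with
\begin{equation}\label{nu}
\nu(\B_1)\ge1,\qquad\nu(\B_R)\le2R^s\quad(R\ge1).
\end{equation}
For $\phi\in[C_c^\infty(\R^N)]^N$ we have
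\[
\int D\phi(z/\rho_j):dM(z)\ =\ -\rho_j\int\phi(z/\rho_j)\cdot dm(z).
\]
Divide by $\mu(\B_{\rho_j})$ and use \eqref{bes} together with $\mu_j(\B_R)\le2R^s$. In the limit, $\int D\phi:A\,d\nu=0$. So $\nu$ is invariant under translations along the rows of $A$. For large $R$, the ball $\B_R$ contains at least $c'R^{\rank A}$ disjoint translates of $\B_1$ of this kind, with $c'>0$. By \eqref{nu}, $\rank A\le s$. \qed

\begin{claim}\label{C2}
There are a Borel field $\Pi(y)$ of orthogonal projections of $\R^N$, of rank at most $r$, and smooth maps $\sigma_j:\R^N\to\R^N$ such that
\begin{equation}\label{sigma}
\sup|\sigma_j-\id|\to0,\qquad\limsup_{j\to\infty}\Lip(\sigma_j)\le1,\qquad D\sigma_j\to\Pi\ \text{ in }L^2(\mu).
\end{equation}
Moreover, $\Pi(v)[\id]=[\id]$ a.e.\ on $\Om$.
\end{claim}

\BPC{C2} For $\delta>0$ let
\[
\mS_\delta:=\big\{I+D\phi\ :\ \phi\in[C_c^\infty(\R^N)]^N,\ \sup|\phi|<\delta,\ \sup\|I+D\phi\|<1+\delta\big\},
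\]
and let $\mR$ be the intersection of the closures of the $\mS_\delta$ in $L^2(\mu)$. This set is closed and convex and contains $I$. Each of its elements has operator norm at most $1$ a.e.\ and is the limit of the differentials of a sequence as in \eqref{sigma}.

The set $\mR$ is closed under pointwise products. Indeed, let $(\sigma_i)$ and $(\tau_j)$ generate $A$ and $B$. Then $D(\sigma_i\circ\tau_j)=D\sigma_i(\tau_j)D\tau_j$ tends to $D\sigma_i\,B$ in $L^2(\mu)$ as $j\to\infty$, and this tends to $AB$ as $i\to\infty$.

Let $\Pi$ be the unique element of $\mR$ of least norm. Since $\Pi^2\in\mR$ and $|\Pi^2|\le|\Pi|$, we get $\Pi^2=\Pi$. An idempotent of operator norm at most $1$ is an orthogonal projection. The last assertion follows from \eqref{weak}, because $[\sigma_j]=D\sigma_j(v)[\id]\to\Pi(v)[\id]$.

It remains to bound the rank by $n$. By minimality, every $A\in\mR$ satisfies
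\[
\int\Pi:A\,d\mu\ \ge\ \int|\Pi|^2\,d\mu\ =\ \int\Pi:I\,d\mu .
\]
Fix $\e>0$. The closures of the $\mS_\delta$ are nested and weakly compact, so there is $\delta>0$ with
\begin{equation}\label{ell}
\ell(\phi,D\phi)\ :=\ -\int\Pi:D\phi\,d\mu\ \le\ \e
\end{equation}
for all $\phi$ as in the definition of $\mS_\delta$. In the space $C_0(\R^N;\R^N\times\R^{N\times N})$, consider the open convex neighborhood of zero
\[
\mathcal O\ :=\ \big\{(f,H)\ :\ \sup|f|<\delta,\ \sup\|I+H\|<1+\delta\big\}.
\]
By \eqref{ell}, $\ell$ is bounded above by $\e$ times the gauge of $\mathcal O$ on the subspace of pairs $(\phi,D\phi)$. The theorems of Hahn-Banach and Riesz extend it to
\[
\ell(f,H)=\int f\cdot dm+\int H:d\Lambda,\qquad\ell\le\e\ \text{ on }\mathcal O,
\]
with finite measures $m$ and $\Lambda$. Comparison with \eqref{ell} shows that $M:=\Lambda+\Pi\mu$ has divergence $m$. By Claim \ref{C1}, $A:=dM/d\mu$ has rank at most $n$ $\mu$-a.e.

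We have $\int H:d\Lambda\le\e$ for all $H\in C_0$ with $\|I+H\|\le1$. This extends to Borel $H$ with $\|I+H\|\le1$: approximate $H$ in $L^1(|\Lambda|)$ by functions in $C_c$ and project their values onto this convex constraint set, which contains $0$. Let $Q(y)$ be the orthogonal projection onto $\operatorname{range}\Pi(y)\cap\ker A(y)$. Take $H:=0$ on a $\mu$-null Borel set carrying the singular part of $M$, and $H:=-Q$ elsewhere. Then
\[
\e\ \ge\ \int Q:(\Pi-A)\,d\mu\ =\ \int\rank Q\,d\mu\ \ge\ \mu\big(\{\rank\Pi>n\}\big).
\]
Since $\e$ is arbitrary, $\rank\Pi\le n$ $\mu$-a.e. \qed

\medskip

Next we introduce the oscillations. For $A,B\in\R^{N\times N}$, we say that $B$ is \emph{reachable} from $A$ if there are matrices $R_i=\beta_i\otimes\xi_i$, with $\beta_i\in Y$ and $\xi_i\in\R^N$ possibly zero, such that
\begin{equation}\label{reach}
B=A+\sum_{i=1}^rR_i,\qquad\Big\|A+\sum_{i=1}^rt_iR_i\Big\|\le1\quad\text{for all }t\in[-1,1]^r.
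\end{equation}
Here $\|A\|\le1$ and $\|R_i\|\le1$, so the pairs $(A,B)$ of this kind form a compact set.

\begin{claim}\label{C3}
Let $G:\R^N\to Y$ be smooth and $1$-Lipschitz. Let $B$ be a Borel field such that $B(y)$ is reachable from $DG(y)\Pi(y)$ for $\mu$-a.e.\ $y$. Let $0\le f\le\omega$ be measurable and $\delta>0$. Then there are a $(1+\delta)$-Lipschitz map $\tilde G:\R^N\to Y$ with $\sup|\tilde G-G|\le\delta$ and a measurable set $Z\sub\Om$ such that
\[
\big|[\tilde G]-B(v)[\id]\big|\le\delta\ \text{ a.e.\ on }Z,\qquad\int_Zf\ \ge\ 2^{-r}\int_\Om f-\delta.
\]
\end{claim}

\BPC{C3} Put $\tau:=\delta/3$ and $A:=DG\,\Pi$. By \eqref{sigma}, for large $j$ the smooth map $G_1:=G\circ\sigma_j$ is $(1+\tau)$-Lipschitz, satisfies $\sup|G_1-G|\le\tau$, and has $\|DG_1-A\|<\tau$ outside a set of $\mu$-measure less than $\tau$.

The fields $A$ and $B$ are bounded and $\mu$ is inner regular. So there are finitely many disjoint compact sets $K_k$, with $\mu(\R^N\setminus\bigcup K_k)<2\tau$, and values $(A_k,B_k)$ of $(A,B)$, with $B_k$ reachable from $A_k$, such that
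\[
\|DG_1-A_k\|<2\tau,\qquad\|B-B_k\|<\tau\qquad\text{on }K_k.
\]
Let $R_{k,i}=\beta_{k,i}\otimes\xi_{k,i}$ be the corresponding matrices in \eqref{reach}. Choose disjoint open sets $U_k\supseteq K_k$ on which still $\|DG_1-A_k\|<2\tau$, and $\psi_k\in C_c^\infty(U_k;[0,1])$ equal to $1$ near $K_k$. With $h(t):=\dist(t,2\Z)$, $\lambda>0$ and $\theta\in[0,2]^r$, define
\[
\tilde G(y)\ :=\ G_1(y)+\frac1\lambda\sum_k\psi_k(y)\sum_{i=1}^rh\big(\lambda\,\xi_{k,i}\cdot y+\theta_i\big)\,\beta_{k,i}.
\]
Almost everywhere on $U_k$,
\[
D\tilde G\ =\ (DG_1-A_k)+\Big(A_k+\sum_it_iR_{k,i}\Big)+O(1/\lambda),\qquad|t_i|\le1,
\]
uniformly in $\theta$. Hence we can fix $\lambda$ so large that $\Lip(\tilde G)\le1+\delta$ and $\sup|\tilde G-G|\le\delta$ for all $\theta$.

Let $K^\theta$ consist of the points $y\in K_k$, for any $k$, such that $\lambda\,\xi_{k,i}\cdot y+\theta_i\in(0,1)+2\Z$ for all $i$. Near such a point $\tilde G$ is smooth, and $D\tilde G(y)=DG_1(y)-A_k+B_k$. So $\|D\tilde G-B\|\le\delta$ on $K^\theta$. Each $y\in\bigcup K_k$ belongs to $K^\theta$ for exactly the fraction $2^{-r}$ of the parameters $\theta$. By Fubini's theorem, for some $\theta$ the set $Z:=v^{-1}(K^\theta)$ satisfies
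\[
\int_Zf\ \ge\ 2^{-r}\int_{v^{-1}(\bigcup K_k)}f\ \ge\ 2^{-r}\int_\Om f-\delta.
\]
The chain rule on $Z$ completes the proof. \qed

\medskip

We now restore the constraints. Let $X$ be the set of all $1$-Lipschitz retractions onto $\mC$, with the topology of locally uniform convergence. It is convex, compact and metrizable, and $\mP\in X$.

\begin{claim}\label{C4}
There is $F_*\in X$ such that every point of $\R^N\setminus\mC$ has a neighborhood on which $F_*$ has Lipschitz constant less than $1$ and values in $\ri\mC$.
\end{claim}

\BPC{C4} Since $\mC$ contains no line, there is $e\in\R^N$ with $e\cdot w\ge2|w|$ on the recession cone of $\mC$. Then $|z|-e\cdot z\le c_0$ on $\mC$ for some $c_0$. Otherwise a divergent sequence in $\mC$ would have a limit direction $w$ in that cone with $e\cdot w\le|w|=1$.

Fix $y\notin\mC$ and put $p:=\mP(y)$, $d:=|y-p|>0$ and $p':=\mP(p+te)$ with $t>0$. For $z\in\mC$ we have $|y-z|^2\ge d^2+|p-z|^2$ and $|p'-z|\le|p+te-z|$. So if $t$ is small,
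\[
|y-z|^2-|p'-z|^2\ \ge\ d^2+2t\,e\cdot(z-p)-t^2|e|^2\ \ge\ c\,(1+|z|),\qquad z\in\mC,
\]
with $c>0$. The left side is affine in $z$, with coefficients continuous in $(y,p')$. Hence there are an open ball $U\ni y$ disjoint from $\mC$ and a point $p''\in\ri\mC$ such that $|p''-z|\le|y'-z|$ for all $y'\in U$ and $z\in\mC$. The map equal to the identity on $\mC$ and to $p''$ on $U$ is therefore $1$-Lipschitz. Extend it by Kirszbraun's theorem and compose with $\mP$, to obtain $F_U\in X$.

Cover $\R^N\setminus\mC$ by a sequence $U_1,U_2,\dots$ of such balls and set $F_*:=\sum_i2^{-i}F_{U_i}\in X$. On $U_i$, this map is $(1-2^{-i})$-Lipschitz and has values in $2^{-i}\ri\mC+(1-2^{-i})\mC\sub\ri\mC$. \qed

\begin{claim}\label{C5}
Let $G_j:\R^N\to Y$ converge locally uniformly to $F\in X$, with $\limsup_j\Lip(G_j)\le1$. Then there are $F'_j\in X$ with
\[
F'_j\to F,\qquad\int_{\Om_0}\big|[F'_j]-[G_j]\big|^2\omega\,dx\to0.
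\]
\end{claim}

\BPC{C5} For $\tau\in(0,1)$ and $\psi\in C_c^\infty(\R^N\setminus\mC;[0,1])$, put
\[
\Phi_j\ :=\ (1-\tau)\big((1-\psi)F+\psi G_j\big)+\tau F_*.
\]
Off $\supp\psi$ this map equals $\Phi:=(1-\tau)F+\tau F_*\in X$, and $\Phi_j\to\Phi$ uniformly. By Claim \ref{C4}, $\Phi(\supp\psi)$ is a compact subset of $\ri\mC$, and $\|DF_*\|\le1-c$ a.e.\ on $\supp\psi$ for some $c>0$. Hence
\[
\|D\Phi_j\|\ \le\ (1-\tau)(1+o(1))+\tau(1-c)\qquad\text{a.e.\ on }\supp\psi.
\]
As $\Phi_j$ has values in $Y$, it follows that $\Phi_j\in X$ for large $j$.

On $v^{-1}(\{\psi=1\})$ we have $[\Phi_j]-[G_j]=\tau([F_*]-[G_j])$. Therefore
\[
\limsup_{j\to\infty}\int_{\Om_0}\big|[\Phi_j]-[G_j]\big|^2\omega\,dx\ \le\ 4\tau^2\mu(\R^N)+4\mu\big(\{\psi\ne1\}\setminus\mC\big).
\]
Let $\tau\to0$, let the sets $\{\psi=1\}$ exhaust $\R^N\setminus\mC$, and take a diagonal sequence. \qed

\begin{claim}\label{C6}
The set $X_v$ of all $F\in X$ with $[F]^\top[F]=[\id]^\top[\id]$ a.e.\ is residual, and hence dense, in $X$.
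\end{claim}

\BPC{C6} By \eqref{weak}, the bounded function $F\mapsto\|[F]\|_\HH$ is lower semicontinuous on $X$. Its points of continuity therefore form a residual set. Let $F$ be one of them. By \eqref{weak} again, the map $[\,\cdot\,]:X\to\HH$ is strongly continuous at $F$. We show that $F\in X_v$.

Off $\Om_0$ we have $[F]=[\id]$ a.e. Suppose that, for some $\gamma>0$,
\begin{equation}\label{defect}
\big|[F]^\top[F]-[\id]^\top[\id]\big|\ \ge\ \gamma
\end{equation}
on a set $\Sigma\sub\Om_0$ of positive measure. Let $G_j:\R^N\to Y$ be mollifications of $F$ converging to it uniformly. They are $1$-Lipschitz.

Fix $y$ and let $V:=\operatorname{range}\Pi(y)$. Since $\dim V\le r\le\dim Y$, the singular value decomposition gives an orthonormal basis $(e_i)$ of $V$ and orthonormal vectors $f_i\in Y$ with $DG_j(y)e_i=s_if_i$ and $0\le s_i\le1$. Put
\[
R_i:=(1-s_i)f_i\otimes e_i,\qquad B_j(y):=\sum_if_i\otimes e_i .
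\]
Because $|s_i+t_i(1-s_i)|\le1$ for $|t_i|\le1$, the matrix $B_j(y)$ is reachable from $DG_j(y)\Pi(y)$. Also $B_j^\top B_j=\Pi$. These two conditions define a compact set of triples $(DG_j\Pi,\Pi,B_j)$, so $B_j$ can be selected as a Borel function of $y$.

Apply Claim \ref{C3} to $G_j$ and $B_j$, with $f=\omega\chi_\Sigma$ and $\delta=1/j$. We obtain maps $\tilde G_j\to F$ and sets $Z_j$, which we may intersect with $\Sigma$, such that $\liminf_j\int_{Z_j}\omega>0$ and
\[
[\tilde G_j]^\top[\tilde G_j]\ =\ [\id]^\top\Pi(v)[\id]+O(1/j)\ =\ [\id]^\top[\id]+O(1/j)\qquad\text{on }Z_j.
\]
By \eqref{defect}, $|[\tilde G_j]-[F]|\ge\gamma/4$ on $Z_j$ for large $j$. On the other hand, Claim \ref{C5} and the continuity at $F$ give $\int_{\Om_0}|[\tilde G_j]-[F]|^2\omega\to0$. This is a contradiction. \qed

\medskip

Claim \ref{C6} yields (i) and (ii). For (iii) we use a special property of the projection.

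\begin{claim}\label{C7}
If $Y=\R^N$, there are $F_j\in X_v$ converging to $\mP$ and sets $Z_j\sub\Om_0$ such that
\[
\int_{Z_j}\big|[F_j]-[\id]\big|^2\omega\,dx\to0,\qquad\int_{Z_j}a\ \ge\ 2^{-r}\int_{\Om_0}a-\frac1j.
\]
\end{claim}

\BPC{C7} The map $\mP$ is $1$-Lipschitz and is the gradient of the convex function $\frac12|y|^2-\frac12\dist^2(y,\mC)$. Let $G_j\to\mP$ be mollifications, and fix $j$ and $y$. Then $S:=DG_j(y)$ is symmetric and $0\le S\le I$. So $Q:=I-S$ satisfies $|Qw|^2\le w\cdot Qw$ for all $w$.

Choose an orthonormal basis $(e_i)$ of the range of $\Pi=\Pi(y)$ with $e_i\cdot Qe_k=q_i\delta_{ik}$, where $q_i\ge0$, and put $R_i:=Qe_i\otimes e_i$. Then $S\Pi+\sum_iR_i=\Pi$. For $z\in\R^N$ and $|t_i|\le1$, write $z_i:=z\cdot e_i$ and $w:=\sum_i(1-t_i)z_ie_i$. We get
\begin{align*}
\Big|\Big(S\Pi+\sum_it_iR_i\Big)z\Big|^2\ &=\ |\Pi z-Qw|^2\ \le\ |\Pi z|^2-2\,\Pi z\cdot Qw+w\cdot Qw\\
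&=\ |\Pi z|^2-\sum_iq_i(1-t_i^2)z_i^2\ \le\ |z|^2 .
\end{align*}
Thus $\Pi$ is reachable from $DG_j\,\Pi$.

Apply Claim \ref{C3} with $B=\Pi$, $f=a\chi_{\Om_0}$ and $\delta=1/j$, and then Claim \ref{C5}. Since $\Pi(v)[\id]=[\id]$, we obtain sets $Z_j\sub\Om_0$ with the required lower bound and maps $F_j'\in X$ with $F'_j\to\mP$ and $\int_{Z_j}|[F_j']-[\id]|^2\omega\to0$.

Every $F\in X$ satisfies $|[F]|\le|[\id]|$, and therefore
\[
\int_{Z_j}\big|[F]-[\id]\big|^2\omega\,dx\ \le\ J_j(F)\ :=\ 2\int_{Z_j}[\id]:\big([\id]-[F]\big)\,\omega\,dx.
\]
Each $J_j$ is continuous on $X$ by \eqref{weak}, and $J_j(F'_j)\to0$ by the Cauchy-Schwarz inequality. By Claim \ref{C6}, we can choose $F_j\in X_v$ so close to $F_j'$ that $F_j\to\mP$ and $J_j(F_j)\to0$. \qed

\medskip

Along a subsequence, the convergence in Claim \ref{C7} holds a.e. This gives (iii) and proves Theorem \ref{RET}. \qed

\section{The Maximum Principles.}\label{S3}

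We first say what the inclusions mean for Sobolev maps. Let $\mC$ be closed and convex. We write $u(\Om)\sub\mC$ if $u\in\mC$ a.e., and
\[
g(\p\Om)\sub\mC\qquad\text{if}\qquad\dist(g,\mC)\in W^{1,q}_0(\Om).
\]
The latter holds, for example, if $g\in\mC$ a.e.\ outside a compact subset of $\Om$. On a bounded Lipschitz domain it says that the trace of $g$ lies in $\mC$ a.e. The smallest such $\mC$ is then the closed convex hull of the essential range of the trace, denoted by $\co\,(g(\p\Om))$.

\begin{lemma}\label{BV}
Let $g(\p\Om)\sub\mC$ and $v\in W_g$. If $F$ is a $1$-Lipschitz retraction onto $\mC$, then $F\circ v\in W_g$.
\end{lemma}

\begin{proof}
We have $|F\circ v-v|\le2\dist(v,\mC)\le\psi$, where
\[
\psi\ :=\ 2\dist(g,\mC)+2|v-g|\ \in\ W^{1,q}_0(\Om).
\]
So each component $\phi$ of $F\circ v-v$ is in $W^{1,q}(\Om)$. Take $0\le\psi_k\in C_c^\infty(\Om)$ converging to $\psi$ in $W^{1,q}$. The functions $\max\{-\psi_k,\min\{\phi,\psi_k\}\}$ have compact support and converge to $\phi$ in $W^{1,q}$.
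\end{proof}

We also recall that two matrices in $\R^{N\times n}$ satisfy $P'^\top P'=P^\top P$ if and only if $P'=OP$ for some $O\in O(N)$. From now on we assume that $\inf_{W_g}E<\infty$.

\subsection{The case of integrands independent of the function.}

We begin with
\begin{equation}\label{E1}
E(u,\Om)\ =\ \int_\Om\msL\big(x,Du(x)\big)\,dx.
\end{equation}

\noindent\textbf{Hypotheses on the functional \eqref{E1}.} The integrand $\msL:\Om\times\R^{N\times n}\to\R\cup\{+\infty\}$ is measurable for the product of the Lebesgue and Borel $\sigma$-algebras. There are nonnegative $a,b\in L^1(\Om)$ such that, for a.e.\ $x$, all $P$ and all $O\in O(N)$:
\begin{enumerate}
\item[(A1)] \emph{Almost invariance:} $\msL(x,OP)\le\msL(x,P)+a(x)$.
\item[(A2)] \emph{Lower bound:} $\msL(x,P)\ge-b(x)$.
\end{enumerate}

\begin{remark}
Hypothesis (A2) only makes the infimum meaningful. There is no upper bound and the value $+\infty$ is allowed, so pointwise constraints on $Du^\top Du$ are included.
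\end{remark}

\begin{theorem}[Exact Principle I]\label{MP1}
Assume (A1) and (A2). Let $\mC$ be thick and $g(\p\Om)\sub\mC$.

\noindent(i) For every $v\in W_g$ there is $u\in W_g$, equal to $v$ on $\{v\in\mC\}$, such that
\[
u(\Om)\sub\mC,\qquad E(u,\Om)\le E(v,\Om)+\|a\|_{L^1}.
\]
If $a\equiv0$, then $E(u,\Om)=E(v,\Om)$.

\noindent(ii) Suppose that $\mC$ has interior points and that $\msL(x,\cdot)$ is upper semicontinuous for a.e.\ $x$. Then for every $\al>0$ there is an $\big(\al+(1-2^{-r})\|a\|_{L^1}\big)$-minimizer $u$ with $u(\Om)\sub\mC$.
\end{theorem}

Taking for $\mC$ the convex hull, or its closed $\al$-neighborhood, we obtain the following.

\begin{corollary}
Let $\Om$ be a bounded Lipschitz domain, assume (A1) and (A2), and put $\mK:=\co\,(g(\p\Om))$.

\noindent(i) Let $a\equiv0$ and let $\mK$ be thick; for bounded $g$ this means $\dim\mK\ge r$. Then every value of $E$ on $W_g$ is attained by a map satisfying \eqref{CHP}. In particular, if a minimizer exists, then some minimizer satisfies \eqref{CHP}.

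\noindent(ii) Let $\msL(x,\cdot)$ be upper semicontinuous. For every $g$ and every $\al>0$ there is an $\big(\al+(1-2^{-r})\|a\|_{L^1}\big)$-minimizer $u$ with $\dist(u,\mK)\le\al$ a.e.
\end{corollary}

\begin{remark}
A closed convex set with $\dim\mC\ge r$ fails to be thick only if it contains a line and has no interior points. We do not claim Theorem \ref{MP1}(i) for such sets. They do contain the range of an $(\al+\|a\|_{L^1})$-minimizer for every $\al>0$, if $\msL$ is Carath\'eodory and $\msL\le c|P|^q+b$.

To see this, let $v$ be an $\frac\al2$-minimizer and $w:=\mP\circ v$. By Lemma \ref{BV}, there is $\phi\in[C_c^\infty(\Om)]^N$ close to $v-w$ in $W^{1,q}$. Take $\zeta\in C_c^\infty(\Om;[0,1])$ equal to $1$ on an open set $\Om'\supset\supp\phi$, and a fine mollification $w_\e$ of $w$. Since $E$ is now continuous on $W^{1,q}$, we can arrange that $\tilde v:=(1-\zeta)w+\zeta w_\e+\phi$ is an $\al$-minimizer. It is bounded on $\Om'$ and lies in $\mC$ off $\supp\phi$. Apply Theorem \ref{MP1}(i) to $\tilde v$ on $\Om'$, with the thick set $\mC\cap\B_R$ for large $R$.
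\end{remark}

\BPT{MP1} Let $v\in W_g$, and let $u_j=F_j\circ v$ be given by Theorem \ref{RET}. By Lemma \ref{BV}, $u_j\in W_g$. Clearly $u_j(\Om)\sub\mC$ and $u_j=v$ off $\Om_0$. For a.e.\ $x$, the matrices $Du_j(x)$ and $Dv(x)$ lie in the same $O(N)$-orbit. So (A1) gives
\begin{equation}\label{pt}
\msL(\cdot,Du_j)\ \le\ \msL(\cdot,Dv)+a\chi_{\Om_0}\qquad\text{a.e.},
\end{equation}
with equality if $a\equiv0$. This proves (i).

For (ii), let $v$ be an $\frac\al2$-minimizer and use the sets $Z_j$ of Theorem \ref{RET}(iii). The functions
\[
\varphi_j\ :=\ \chi_{Z_j}\big(\msL(\cdot,Du_j)-\msL(\cdot,Dv)\big)^+
\]
are bounded by $a$, and they tend to zero a.e.\ by upper semicontinuity. Hence $\int\varphi_j\to0$. Using \eqref{pt} off $Z_j$, we obtain
\[
E(u_j,\Om)-E(v,\Om)\ \le\ \int_\Om\varphi_j+\int_{\Om_0\setminus Z_j}a\ \le\ (1-2^{-r})\int_{\Om_0}a+o(1).
\]
It remains to take $u:=u_j$ with $j$ large. \qed

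\subsection{The case of integrands depending on all variables.}

We return to the functional \eqref{E}. Let $\mC$ be thick, and let $\kappa(\mC)$ be as in \eqref{kappa}.

\medskip

\noindent\textbf{Hypotheses on the functional \eqref{E}.} The integrand $\msL:\Om\times\R^N\times\R^{N\times n}\to\R$ is Carath\'eodory. There are $c\ge0$ and nonnegative $a,b,l\in L^1(\Om)$ such that $\msL\ge-b$ and, for a.e.\ $x$ and all $P$:
\begin{enumerate}
\item[(B1)] \emph{Almost invariance over $\mC$:} for $\eta\in\mC$ and $O\in O(N)$,
\[
\msL(x,\eta,OP)\ \le\ \msL(x,\eta,P)+a(x).
\]
\item[(B2)] \emph{Comparability over $\mC$:} for $\eta,\eta'\in\mC$,
\[
\msL(x,\eta,P)\ \le\ c\big(|P|^q+|\msL(x,\eta',P)|\big)+b(x).
\]
\item[(B3)] \emph{Almost decrease under projection:} for $\eta\in\R^N$,
\[
\msL(x,\mP(\eta),P)\ \le\ \msL(x,\eta,P)+l(x).
\]
\end{enumerate}

\begin{remark}
Hypothesis (B2) follows from $q$-growth with an integrable bound uniform in $\eta\in\mC$. It also holds for $A(x,P)+W(\eta)$ with $A\ge0$ of any growth, if $W$ is bounded on $\mC$ and $\Om$ is bounded. Hypothesis (B3) is weaker than the condition
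\[
\max_{\p\mC}\msL(x,\cdot,P)\ \le\ \inf_{\R^N\setminus\mC}\msL(x,\cdot,P)+l(x)
\]
of \cite{K}, since it compares each point only with its projection.
\end{remark}

\begin{theorem}[Exact Principle II]\label{MP2}
Assume (B1)--(B3) and $g(\p\Om)\sub\mC$. Then for every $\al>0$ there is an $\big(\al+\kappa(\mC)\|a\|_{L^1}+\|l\|_{L^1}\big)$-minimizer $u$ of \eqref{E} with $u(\Om)\sub\mC$.
\end{theorem}

\begin{corollary}
If moreover $a\equiv l\equiv0$, there is a minimizing sequence in $W_g$ with values in $\mC$ itself. The boundary values are allowed to touch $\p\mC$.
\end{corollary}

\BPT{MP2} Let $v$ be an $\frac\al2$-minimizer and $w:=\mP\circ v$. By (B3) and the lower bound, $\msL(\cdot,w,Dv)$ is integrable and
\begin{equation}\label{proj}
\int_\Om\msL(x,w,Dv)\,dx\ \le\ E(v,\Om)+\|l\|_{L^1}.
\end{equation}
Take $u_j\in W_g$ and $Z_j$ from Theorem \ref{RET} and Lemma \ref{BV}, with $Z_j:=\emptyset$ if $\mC$ has no interior points. Then $u_j\to w$ a.e. By (B1),
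\begin{equation}\label{pt2}
\msL(\cdot,u_j,Du_j)\ \le\ \msL(\cdot,u_j,Dv)+a\qquad\text{a.e.}
\end{equation}
By (B2) with $\eta'=w$, the right side is bounded above by an integrable function independent of $j$. Put
\[
\varphi_j\ :=\ \msL(\cdot,u_j,Du_j)-\msL(\cdot,w,Dv)-a\chi_{\Om_0\setminus Z_j}.
\]
We claim that $\limsup_j\varphi_j\le0$ a.e. Off $\Om_0$ we have $\varphi_j=0$ a.e. Let $x\in\Om_0$. Along the indices with $x\in Z_j$, we have $(u_j,Du_j)(x)\to(w,Dv)(x)$, so $\varphi_j(x)\to0$. Along the other indices, the claim follows from \eqref{pt2} and continuity in $\eta$. Fatou's lemma and \eqref{proj} now give
\[
\limsup_{j\to\infty}E(u_j,\Om)\ \le\ E(v,\Om)+\|l\|_{L^1}+\kappa(\mC)\int_{\Om_0}a.
\]
So $u:=u_j$ works for large $j$. \qed

\section{Optimality of the Maximum Principles.}\label{S4}

\subsection{The constants and the dimension.}

The next result shows that \eqref{main} cannot be improved for any domain, boundary datum or compact convex set.

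\begin{theorem}\label{OPT}
Let $\mC$ be compact and convex, $g(\p\Om)\sub\mC$, $\B\sub\Om$ a closed ball and $\e>0$. In each of the following cases there is a continuous $W$, with $0\le W(P)\le c(1+|P|^r)$, such that $\msL(x,P):=\chi_\B(x)W(P)$ satisfies (A1) with the stated $a$, $\min_{W_g}E=0$, and every $u\in W_g$ with $u(\Om)\sub\mC$ has the stated energy.

\noindent(i) For any $\mC$: \ $a=\chi_\B$ and $E(u,\Om)\ge(1-2^{-r}-\e)\|a\|_{L^1}$.

\noindent(ii) If $\dim\mC<N$: \ $a=\chi_\B$ and $E(u,\Om)=\|a\|_{L^1}$.

\noindent(iii) If $\dim\mC<r$: \ $a\equiv0$ and $E(u,\Om)=1/\e$.
\end{theorem}

\begin{remark}
The coefficient of $\|l\|_{L^1}$ in Theorem \ref{MP2} is optimal at the same time. Add $\chi_{\B'}(x)(1-\dist(\eta,\mC))^+$ to $\msL$, for a second ball $\B'\sub\Om$ disjoint from $\B$, and take $l=\chi_{\B'}$. The example in (i) depends on $x$, and we do not determine the best constant for integrands independent of $x$.
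\end{remark}

\BPT{OPT} In each case $W$ will vanish at some matrix. As $W_g$ contains maps equal to any given linear map on $\B$, the minimum is zero.

For (iii), let $W(P):=(1-s_r(P))^+/(\e|\B|)$, where $s_r$ is the $r$-th largest singular value. A map into $\mC$ has $\rank Du<r$, and so $s_r(Du)=0$. For (ii), let $\xi$ be a unit normal to the affine hull of $\mC$, and let $W(P):=(1-|P^\top\xi|)^+$. Then $0\le W\le1$, and a map into $\mC$ has $Du^\top\xi=0$.

We turn to (i). Let $P'$ be the upper left $r\times r$ block of $P$, and consider the null Lagrangian
\[
p(P)\ :=\ 1-2^{-r}\det(I_r+P').
\]
If $\|P\|\le1$, then $I_r+tP'$ is invertible for $0\le t<1$, so $\det(I_r+P')\ge0$ and $p(P)\le1$. Hence the continuous function
\[
\vartheta(t)\ :=\ \max_{\|Q\|\le t}\big(p(Q)-1\big)^++(t^r-1)^+
\]
vanishes on $[0,1]$. It grows like $t^r$. Define
\[
W_0(P)\ :=\ \min\{1,p(P)^+\}+\vartheta(\|P\|).
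\]
Then $W_0\ge0$, $W_0\ge p$ and $W_0(P)\ge\|P\|^r-1$. The oscillation of $W_0$ on each $O(N)$-orbit is at most $1$. Also, $W_0$ vanishes at the matrix with $P'=I_r$ and all other entries zero. We take $W(P):=W_0(P/\lambda)$ with $\lambda$ large.

Fix $\psi\in C_c^\infty(\operatorname{int}\B;[0,1])$ with $\int\psi\ge(1-\frac\e2)|\B|$. Let $u(\Om)\sub\mC\sub\B_R$. We may assume that $E(u,\Om)\le|\B|$. Then $w:=u/\lambda$ satisfies $|w|\le R/\lambda$ and $\int_\B\|Dw\|^r\le2|\B|$. The difference $\det(I_r+(Dw)')-1$ is a sum of minors of $Dw$ of orders $1,\dots,r$. Each minor of order $k$ is the divergence of a field bounded by $c|w|\,\|Dw\|^{k-1}$. Integration by parts gives
\[
\Big|\int\psi\,\big(\det(I_r+(Dw)')-1\big)\,dx\Big|\ \le\ \frac{c_1}\lambda,
\]
with $c_1$ independent of $u$ and $\lambda$. Consequently,
\[
E(u,\Om)\ \ge\ \int\psi\,p(Dw)\,dx\ \ge\ (1-2^{-r})\int\psi-\frac{c_1}\lambda\ \ge\ (1-2^{-r}-\e)|\B|
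\]
for large $\lambda$. \qed

\subsection{The symmetry group.}

Let $\Gamma$ be a closed subgroup of $O(N)$. We call $\msL$ \emph{$\Gamma$-invariant} if $\msL(x,OP)=\msL(x,P)$ for all $O\in\Gamma$. If
\begin{equation}\label{orb}
\Gamma P\ =\ O(N)P\qquad\text{for all }P\in\R^{N\times n},
\end{equation}
then such integrands satisfy (A1) with $a\equiv0$. For $\Gamma=SO(N)$, this is the case exactly when $n<N$. When \eqref{orb} fails, even the approximate principle of \cite{K} is lost.

\begin{theorem}\label{GRP}
Let $\Om$ be the open unit ball and $q=2$, and suppose that \eqref{orb} fails. Then there are a smooth $\Gamma$-invariant integrand $\msL(x,P)$, uniformly convex and of quadratic growth in $P$, a polynomial map $g$ and $\al>0$ such that no $\al$-minimizer has its range within distance $\al$ of $\co\,(g(\p\Om))$.

If $n\ge N\ge2$ and $\Gamma=SO(N)$, the integrand can be taken independent of $x$.
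\end{theorem}

\BPT{GRP} We perturb the Dirichlet integrand.

\begin{claim}\label{C8}
Let $h(x,P)$ be smooth on $\R^n\times\R^{N\times n}$ and $\Gamma$-invariant, and let it vanish for $P$ outside a bounded set. Let $g$ be a harmonic polynomial map with $\xi\cdot g\equiv0$ for a unit vector $\xi$. Suppose that the field
\begin{equation}\label{field}
x\ \longmapsto\ D_Ph\big(x,Dg(x)\big)^\top\xi
\end{equation}
is not divergence free in $\Om$. Then $\msL:=|P|^2+\e h$ has the required properties for some $\e>0$.
\end{claim}

\BPC{C8} For small $\e$ the integrand is uniformly convex, so there is a unique minimizer $u_\e\in W_g$. Comparison with the harmonic map $g$ gives
\[
\int_\Om|Du_\e-Dg|^2\ =\ \int_\Om\big(|Du_\e|^2-|Dg|^2\big)\ =\ O(\e).
\]
Suppose that $\xi\cdot u_\e\equiv0$ along a sequence $\e\to0$. Testing the Euler-Lagrange system with $\phi\,\xi$, where $\phi\in C_c^\infty(\Om)$, we find
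\[
\int_\Om D_Ph(x,Du_\e)^\top\xi\cdot D\phi\,dx\ =\ 0 .
\]
In the limit, \eqref{field} would be divergence free. So we can fix a small $\e$ with $\xi\cdot u_\e\not\equiv0$. By uniform convexity, $\al$-minimizers converge to $u_\e$ in $W^{1,2}$ as $\al\to0$. Hence for small $\al$ none of them satisfies $|\xi\cdot u|\le\al$ a.e. As $\co\,(g(\p\Om))\sub\xi^\perp$, the claim follows. \qed

\medskip

It now suffices to find a $\Gamma$-invariant $h_0\in C_c^\infty(\R^{N\times n})$, a matrix $P_0$ and a unit vector $\xi$ with
\begin{equation}\label{h0}
P_0^\top\xi=0,\qquad Dh_0(P_0)^\top\xi\ne0.
\end{equation}
Indeed, Claim \ref{C8} then applies to $g(x)=P_0x$ and $h=\zeta(x)h_0(P)$, for any nonzero $\zeta\in C_c^\infty(\Om)$. There are two cases.

\emph{Case 1: $\Gamma P\ne O(N)P$ for some $P$ of rank less than $N$.} Averaging a bump function over $\Gamma$, we obtain a $\Gamma$-invariant $h_0\in C_c^\infty$ which is not constant on $O(N)P$. Reflections generate $O(N)$, so there are $P_1\in O(N)P$ and a reflection $R$ with $h_0(RP_1)\ne h_0(P_1)$.

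The range $T$ of $P_1$ is a nonzero proper subspace. Choose unit vectors $e\in T$ and $\xi_1\perp T$ whose span contains the normal to the mirror of $R$. Let $O_t$ be the rotation by the angle $t$ in this plane, from $e$ towards $\xi_1$. The reflection in $\xi_1^\perp$ fixes $P_1$, and its product with $R$ is one of the $O_t$. So $RP_1=O_tP_1$ for some $t$, and the function $t\mapsto h_0(O_tP_1)$ is not constant. Since
\[
\frac d{dt}\,O_tP_1\ =\ O_t\xi_1\otimes P_1^\top e,
\]
condition \eqref{h0} holds with $P_0=O_tP_1$ and $\xi=O_t\xi_1$ for a suitable $t$.

\emph{Case 2: the orbits agree on all matrices of rank less than $N$.} As \eqref{orb} fails, $n\ge N$ and $\Gamma\ne O(N)$. Let $P_0$ have columns $e_1,\dots,e_{N-1},0,\dots,0$. Its stabilizer in $O(N)$ has two elements and $\Gamma P_0=O(N)P_0$, so $\Gamma$ has index two. A closed subgroup of finite index is open, and hence $\Gamma=SO(N)$. Let $\tilde P$ consist of the first $N$ columns of $P$, and set
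\begin{equation}\label{det}
h_0(P)\ :=\ f(|P|^2)\det\tilde P,\qquad f\in C_c^\infty(\R).
\end{equation}
If $f(N-1)\ne0$, then \eqref{h0} holds with $\xi=e_N$.

Finally, let $n\ge N\ge2$ and $\Gamma=SO(N)$. Take $h=h_0$ as in \eqref{det}, with $f(t)=t$ on $[0,N]$, and
\[
g(x):=(x_1x_2,x_3,\dots,x_N,0),\qquad\xi:=e_N.
\]
On $\Om$, the field \eqref{field} equals $\pm(x_1^2+x_2^2+N-2)(-x_1,x_2,0,\dots,0)$. Its divergence is $\pm2(x_2^2-x_1^2)$, which does not vanish identically. Claim \ref{C8} gives an integrand independent of $x$, and Theorem \ref{GRP} is proved. \qed

\begin{thebibliography}{BDNS}
\footnotesize

\bibitem[AM]{AM} G. Alberti, A. Marchese, \emph{On the differentiability of Lipschitz functions with respect to measures in the Euclidean space}, Geom. Funct. Anal. 26 (2016), 1--66.

\bibitem[Ba]{Ba} D. Bate, \emph{Purely unrectifiable metric spaces and perturbations of Lipschitz functions}, Acta Math. 224 (2020), 1--65.

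\bibitem[BT]{BT} D. Bate, J. Tak\'a\v c, \emph{Typical Lipschitz images of rectifiable metric spaces}, arXiv:2306.07943.

\bibitem[BDNS]{BDNS} L. Behn, L. Diening, S. Nowak, T. Scharle, \emph{The De Giorgi method for local and nonlocal systems}, arXiv:2404.04063.

\bibitem[BF]{BF} M. Bildhauer, M. Fuchs, \emph{Partial regularity for a class of anisotropic variational integrals with convex hull property}, Asymptot. Anal. 32 (2002), 293--315.

\bibitem[BCJ]{BCJ} G. Bouchitt\'e, T. Champion, C. Jimenez, \emph{Completion of the space of measures in the Kantorovich norm}, Riv. Mat. Univ. Parma (7) 4* (2005), 127--139.

\bibitem[Br]{Br} U. Brehm, \emph{Extensions of distance reducing mappings to piecewise congruent mappings on $\R^m$}, J. Geom. 16 (1981), 187--193.

\bibitem[CEGL]{CEGL} M. Carozza, L. Esposito, R. Giova, F. Leonetti, \emph{Polyconvex functionals and maximum principle}, Math. Eng. 5 (2023), no. 4, 1--10.

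\bibitem[C]{C} A. \v Ce\v s\'ik, \emph{Convex hull property for elliptic and parabolic systems of PDE}, arXiv:2311.16949.

\bibitem[DR]{DR} G. De Philippis, F. Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. 184 (2016), 1017--1039.

\bibitem[DKS]{DKS} L. Diening, C. Kreuzer, S. Schwarzacher, \emph{Convex hull property and maximum principle for finite element minimisers of general convex functionals}, Numer. Math. 124 (2013), 685--700.

\bibitem[DLM]{DLM} A. D'Ottavio, F. Leonetti, C. Musciano, \emph{Maximum principle for vector valued mappings minimizing variational integrals}, Atti Sem. Mat. Fis. Univ. Modena 46 (1998), 677--683.

\bibitem[G]{G} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem[K]{K} N. I. Katzourakis, \emph{Maximum principles for vectorial approximate minimizers of nonconvex functionals}, Calc. Var. Partial Differential Equations 46 (2013), 505--522; arXiv:0809.1596.

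\bibitem[Ki]{Ki} B. Kirchheim, \emph{Rigidity and Geometry of Microstructures}, Habilitation thesis, Leipzig, 2003.

\bibitem[KSS]{KSS} B. Kirchheim, E. Spadaro, L. Sz\'ekelyhidi Jr., \emph{Equidimensional isometric maps}, Comment. Math. Helv. 90 (2015), 761--798.

\bibitem[LS]{LS} F. Leonetti, F. Siepe, \emph{Maximum principle for vector valued minimizers}, J. Convex Anal. 12 (2005), 267--278.

\bibitem[P]{P} A. C. Pipkin, \emph{Convexity conditions for strain-dependent energy functions for membranes}, Arch. Rational Mech. Anal. 121 (1993), 361--376.

\bibitem[T]{T} J. Tak\'a\v c, \emph{Perturbations of measures and sets having curves in $d$ directions}, arXiv:2604.15887.

\end{thebibliography}

\end{document}
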